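\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}

\def\co{\colon\thinspace}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Sb}{S_{\mathrm{b}}}
\newcommand{\hV}{\widehat{V}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\title{The Weinstein conjecture for surgeries along loose knots}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove the Weinstein conjecture for the result of Legendrian surgery
along a loose knot with non-primitive homology class in an arbitrary
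closed contact manifold of dimension at least five. We also show that the
belt sphere of a surgery along a loose knot bounds in every
symplectically aspherical filling.
\end{abstract}

\maketitle

\section{Introduction}
The Weinstein conjecture predicts a periodic Reeb orbit for every contact
form on a closed manifold. It is a theorem of Taubes~\cite{taub07} in
dimension three and open in all higher dimensions. Following
Hofer's work~\cite{hofe93} on reducible $3$-manifolds, one may ask which
surgeries force the existence of a periodic orbit, no matter on which
contact manifold they are performed. Surgeries of index~$1$ were studied
by Geiges and Zehmisch~\cite{geze16}. For general subcritical surgeries
one has the following result, contained in
\cite[Theorems 1.2 and~1.4]{gnw16}.

\begin{thm}[Ghiggini--Niederkr\"uger--Wendl]
\label{thm:GNW}
Let $(M,\xi)$ be a closed contact manifold of dimension $2n-1$ obtained by
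a contact surgery of index $k<n$. Then the belt sphere is null-bordant in
every symplectically aspherical filling of $(M,\xi)$. If some contact form
for $\xi$ has no contractible periodic Reeb orbit, then the belt sphere is
null-bordant in~$M$.
\end{thm}

For Legendrian surgeries, where $k=n$, this is false. The unit cotangent
bundle of the flat torus $T^n$ has no contractible periodic Reeb orbit,
yet its fibre is homologically essential and is the belt sphere of a
Legendrian surgery. The method of proof fails as well, because the belt
sphere now has dimension $n-1$, which is too small for a totally real
boundary condition; see \cite[Section~1.2]{gnw16}.

This leaves open the case of surgery along a Legendrian sphere that is
loose in the sense of Murphy~\cite{murp12}. Together with the subcritical
ones, these are the surgeries from which flexible Weinstein cobordisms
are built~\cite{ciel12}. The purpose of this paper is to deal with that
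case. We call an oriented $(n-1)$-sphere $\Lambda$ in a closed, oriented
$(2n-1)$-manifold $M'$ {\bf primitive} if some class in $H_n(M';\Z)$ has
intersection number $1$ with~$\Lambda$.

\begin{thm}
\label{thm:main}
Let $(M',\xi')$ be a closed, connected contact manifold of dimension
$2n-1\geq 5$, and let $(M,\xi)$ be obtained by Legendrian surgery along a
loose Legendrian sphere $\Lambda\subset M'$. If $\Lambda$ is not primitive,
then every contact form defining $\xi$ has a contractible periodic Reeb
orbit.
\end{thm}

In particular, the theorem applies to every null-homologous loose knot,
and to all loose knots if $b_{n-1}(M')=0$. Nothing is assumed about
fillings, Chern classes or the fundamental group.

Neither hypothesis on $\Lambda$ can be dropped. The torus example shows
this for looseness, since the belt sphere of a surgery along a primitive
sphere is null-homologous. Moreover, \emph{every} contact manifold of
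dimension at least five results from a surgery along a primitive loose
knot: introduce a cancelling pair of Weinstein handles of index $n-1$
and~$n$; the attaching sphere of the second one is loose by
\cite[Proposition~2.9]{camu19}. So for primitive knots there need not be a
contractible orbit, and the existence of some periodic orbit is equivalent
to the full Weinstein conjecture, about which we make no claim.

On the way to Theorem~\ref{thm:main} we extend Theorem~\ref{thm:GNW} to
loose knots. Our fillings are connected strong symplectic fillings,
\emph{aspherical} means that the symplectic form vanishes on~$\pi_2$, and
bordisms are oriented.

\begin{thm}
\label{thm:belt}
Let $(M,\xi)$ be obtained by Legendrian surgery along a loose Legendrian
sphere in a closed, connected contact manifold of dimension $2n-1\geq 5$,
and let $\Sb\subset M$ be the belt sphere.
\begin{itemize}
\item[(i)] $\Sb$ is null-bordant in every aspherical filling of $(M,\xi)$.
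\item[(ii)] If some contact form for $\xi$ has no contractible periodic
Reeb orbit, then $\Sb$ is null-bordant in~$M$.
\end{itemize}
For $n=3,4$, `null-bordant' may be replaced by `null-homotopic' in both
statements.
\end{thm}

In dimension three, Christian and Menke~\cite{chme18} have shown that every
exact filling of the surgery along a knot stabilised with both signs
contains the surgery handle. Theorem~\ref{thm:belt} gives a smooth
version of this in dimension five.

\begin{cor}
For $n=3$, every simply connected aspherical filling $X$ of a manifold
$(M,\xi)$ as in Theorem~\ref{thm:belt} is diffeomorphic to the union of a
compact manifold bounded by $M'$ and the surgery cobordism from $M'$
to~$M$.
\end{cor}

\begin{proof}
The $2$-sphere $\Sb$ is null-homotopic in the simply connected
$6$-manifold~$X$, so by the Whitney trick it bounds a properly embedded
$3$-disc. As $\pi_2(\mathrm{SO}(3))=0$, this disc induces the surgery
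framing on~$\Sb$. Remove an open tubular neighbourhood of the disc.
\end{proof}

Earlier results on flexible handles require more knowledge of the manifold
on which the surgery is performed. If $M'$ has a Liouville filling, periodic
orbits can be detected by the invariance of symplectic homology under the
attachment of such a handle, see~\cite{bee12}. Fillings of the boundary of
a flexible Weinstein domain with vanishing first Chern class have been
studied by Lazarev~\cite{laza20} and Zhou~\cite{zhou20}. Closest to our
setting are the papers of Bowden, Gironella, Moreno and Zhou~\cite{bgmz22}
and of Zhou~\cite{zhou26}, which treat the connected sum of such a
boundary with an arbitrary contact manifold. In our theorems the knot
need not lie in a ball, or in a fillable summand.

The idea of the proof is to use flexibility to create the holomorphic
curves that the standard handle lacks. By the $h$-principle of Eliashberg
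and Murphy~\cite{elmu13}, the Lagrangian core of the handle can be
re-embedded such that a large piece of it is close to an $n$-plane inside
a complex hyperplane. We replace a thin neighbourhood of the new core by a
filling of $M$ or, as in \cite{hofe93,geze16}, by a half-symplectisation.
The complex lines normal to the hyperplane, closed up to spheres as in
\cite{mcdu91,oavi12}, generate a compact moduli space. As in
\cite{geze16,gnw16}, its evaluation map yields a chain whose boundary covers
the belt sphere with degree one. This proves Theorem~\ref{thm:belt}. For
Theorem~\ref{thm:main} we show in addition, with the help of spheres of
twice the area, that two parallel such chains have intersection number
zero.

\section{Contact surgery of index~$n$}
\subsection{The model handle}
Let $(W,\omega=\rmd\lambda)$ be the Weinstein cobordism of the surgery, with
half-symplectisations attached at both ends. Write
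$E=(-\infty,0]\times M'$ for the negative end. The core of the handle,
extended by the cylinder over~$\Lambda$, is a properly embedded Lagrangian
copy $L$ of~$\R^n$.

Choose a Darboux ball in $W\setminus E$ in which $L$ is a linear subspace.
We write the coordinates as $(w,z)\in\C^{n-1}\times\C$ and split $w$ into
\[ p=(w_1,\re w_2,\ldots,\re w_{n-1})\in\R^n,\qquad
y=(\im w_2,\ldots,\im w_{n-1})\in\R^{n-2}.\]
Rotating the concentric spheres of the ball gives a compactly supported
smooth isotopy from $L$ to a submanifold $L_0$ that coincides with the
$n$-plane $\{y=0,\,z=0\}$ in a smaller ball. We refer to this smaller ball
as the chart. Of course, $L_0$ is not Lagrangian.

Set $K=E\cup L_0$. Let $N$ be a closed regular neighbourhood of~$K$, made up
of a slightly longer negative end and a tubular neighbourhood of~$L_0$. We
arrange that the fibres of the latter near the origin of the chart are
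Euclidean normal discs contained in the chart.

Let $J_0$ be an $\omega$-compatible almost complex structure on~$W$, standard
in the chart and cylindrical on the positive end. Distances are measured in
the metric $\omega(\,\cdot\,,J_0\,\cdot\,)$. We now fix some constants.

(1) By the monotonicity lemma \cite[Proposition~4.3.1]{siko94} there are
$\kappa,r_0>0$ with the following property. If a ball of radius
$r\leq r_0$ is centred in $N\setminus E$, then a non-constant compact,
connected holomorphic curve through its centre, with boundary outside the
ball, has area at least $\kappa r^2$ inside the ball. Choose
$\delta\in(0,1/20)$ with
\begin{equation}
\label{eqn:delta}
18\pi\delta^2<\kappa/64.
\end{equation}

(2) Let $P$ be the $2$-sphere of area $\pi$ obtained from the disc
$\{|z|\leq 1\}$ by collapsing the boundary to a point~$\infty$. Equip it
with a compatible complex structure $j$ that equals $\rmi$ near
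$\{|z|\leq 1/2\}$. Write $P_r=\{|z|\geq r\}\subset P$ for the closed discs
around~$\infty$. Let $\hbar>0$ be the lower area bound that the monotonicity
lemma gives for $\delta$-balls in $(\C^{n-1}\times P,\rmi\oplus j)$, and set
\[ d=2\delta\,(2\pi/\hbar+1),\qquad R=100\,(d+1).\]

(3) Multiplying $\lambda$ by a large constant, and rescaling the chart
accordingly, does not change~$\kappa$. So we may assume that $r_0\geq 1$,
that $N$ contains the $1$-neighbourhoods of $K$ and of the box
\[ Q=\{|w|\leq R+1,\ |z|\leq 2\},\]
that the fibres of $N$ over $\{|p|\leq R\}$ are Euclidean discs, and that
the chart contains the $1$-neighbourhoods of $Q$ and of these fibres.

Finally, fix points $p_0=0$ and $p_1$ in $\R^n$ with $|p_1|=10\,(d+1)$. The
$(n-1)$-spheres
\[ \sigma_i=\partial\bigl(\{p_i\}\times\{|y|\leq d+2\}\times
\{|z|\leq 1/2\}\bigr)\subset Q,\qquad i=0,1,\]
are meridians of~$L_0$.

\subsection{Re-embedding the handle}
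Looseness enters only through the following special case of
\cite[Theorem~2.2]{elmu13}, in which the action class is taken to be zero.

\begin{thm}[Eliashberg--Murphy]
\label{thm:EM}
Let $Y$ be an exact symplectic manifold of dimension $2n\geq 6$ with a
negative Liouville end. Let $f\co\R^n\rightarrow Y$ be a proper embedding
that outside a compact set is the cylinder over a loose Legendrian sphere
in the negative end. Suppose there is a compactly supported homotopy of
monomorphisms covering $f$ from $\rmd f$ to a Lagrangian one. For $n=3$,
suppose also that $Y\setminus f(\R^n)$ has infinite Gromov width. Then
there is a compactly supported isotopy from $f$ to a Lagrangian embedding.
\end{thm}

For $n\geq 4$, let $Y\subset W$ be the open $\delta$-neighbourhood of~$K$.
For $n=3$, let $Y$ be the union of that neighbourhood with $W\setminus Q$.
In either case,
\[ Y\cap Q=Q\cap\{|(y,z)|<\delta\}.\]

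\begin{prop}
\label{prop:embed}
There is a closed domain $W_0\subset W$, contained in~$Y$, whose boundary
is convex and contactomorphic to $(M,\xi)$, such that
$C=W\setminus\Int W_0$ is compact apart from the positive end and has the
following properties.
\begin{itemize}
\item[(i)] The inclusion $M=\partial C\rightarrow C$ is a homotopy
equivalence.
\item[(ii)] Up to orientation, $\sigma_0$ is homotopic in $C$ to~$\Sb$.
\item[(iii)] For some $E'=(-\infty,-t]\times M'\subset E$ there is a
diffeomorphism
\[ \bigl((-\infty,0]\times M\bigr)\cup_M C\longrightarrow
W\setminus(E'\cup L_0)\]
that is the identity on $W\setminus Y$.
\end{itemize}
\end{prop}

\begin{proof}
Since $L_0$ arises from the Lagrangian $L$ by a compactly supported
isotopy, the homotopy lifting property gives the homotopy of monomorphisms
required in Theorem~\ref{thm:EM}. For $n=3$, the manifold $Y\setminus L_0$
contains the positive end of~$W$, so its Gromov width is infinite. Hence
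there is an ambient isotopy $\psi_s$, compactly supported in~$Y$, such that
$L_1=\psi_1(L_0)$ is Lagrangian.

The two isotopies define a diffeomorphism $L\rightarrow L_1$ that is the
identity near some shorter negative end~$E''$, which we choose disjoint from
the support of~$\psi_s$. By the Lagrangian neighbourhood theorem, it extends
to a symplectic embedding $\varphi$ into $Y$ of a neighbourhood of
$E''\cup L$, equal to the identity near~$E''$. Move the part of $W$ below
the positive end by the Liouville flow for time~$-t$. For large $t$ the
result lies in the domain of~$\varphi$, and $E'\subset E''$. Let $W_0$ be
its image under~$\varphi$.

The complement of $E'\cup L_1$ in $W_0$ is diffeomorphic to
$(-\infty,0]\times M$. This identifies
$\bigl((-\infty,0]\times M\bigr)\cup C$ with $W\setminus(E'\cup L_1)$, and
composition with $\psi_1^{-1}$ gives~(iii). It also shows that $C$ is a
deformation retract of $W\setminus(E'\cup L_1)$. The sphere $\sigma_0$ is
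fixed by~$\psi_s$, so it is a meridian of~$L_1$. So is the belt sphere, which
proves~(ii).

The inclusion $W_0\rightarrow W$ is a homotopy equivalence, because
$\varphi$ is homotopic to the inclusion on $E'\cup L$. Since $n\geq 3$, the
inclusions of $M$ and $C$ in $W$ induce isomorphisms on fundamental groups.
By excision, the pair of universal coverings
$(\widetilde{C},\widetilde{M})$ has the homology of
$(\widetilde{W},\widetilde{W}_0)$, which vanishes. Now (i) follows from
Whitehead's theorem.
\end{proof}

\subsection{The symplectic manifold}
We treat two cases simultaneously.
\begin{itemize}
\item[(F)] $X$ is an aspherical filling of $(M,\xi)$. After scaling it down
and adding a piece of the symplectisation, we may assume that it induces the
same contact form on $M$ as~$W_0$.
\item[(R)] $\xi$ is defined by a contact form $\alpha$ without contractible
periodic Reeb orbits. Changing the sign of $\alpha$ if necessary, we write
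the contact form on $\partial W_0$ as $\rme^g\alpha$. Let
$X=\{(a,x)\in\R\times M\co a\leq g(x)\}$, with symplectic form
$\rmd(\rme^a\alpha)$.
\end{itemize}
Form the symplectic manifold $V=X\cup_M C$. By
Proposition~\ref{prop:embed}~(i), the inclusion $X\rightarrow V$ is a
homotopy equivalence. In particular, $V$ is aspherical.

Set
\[ B=\{|w|<R\},\qquad T=\{|w|\leq R,\ 1/2\leq|z|\leq 1\}\subset C.\]
Remove from $V$ the compact set $T\setminus\bigl(B\times\{|z|<1\}\bigr)$, and
then close up $B\times\{1/2<|z|<1\}$ by adding the hypersurface
$H=B\times\{\infty\}$. The result is an open symplectic manifold
$(\hV,\omega)$ containing $(B\times P)\setminus\Int W_0$, and
$\hV\setminus H$ is an open subset of~$V$.

\begin{lem}
\label{lem:area}
Any map $u\co S^2\rightarrow\hV$ has symplectic area $\pi\,(u\cdot H)$. Any
loop in $\hV\setminus H$ that is contractible in $\hV$ is contractible
in~$V$.
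\end{lem}

\begin{proof}
A meridian $\{w\}\times\{|z|=r\}$ of $H$ bounds a disc of area $\pi r^2$
in~$V$: translate it in the $w$-direction until $|y|>\delta$, which sweeps
out no area, and fill in the flat disc. After a homotopy, a sphere or disc
in $\hV$ meets a neighbourhood of $H$ in discs $\{w\}\times P_r$. Replacing
these by the discs just described gives a map into~$V$. This lowers the area
by $\pi$ for each intersection point, counted with sign, and $V$ is
aspherical.
\end{proof}

\subsection{The almost complex structure}
In case (R), fix $a_0<\min g$. We replace $\alpha$ by a nearby
non-degenerate contact form for~$\xi$; this only changes $g$ slightly. By the
Arzel\`a--Ascoli theorem we may assume that the new form has no contractible
periodic orbit of period at most $2\pi\rme^{-a_0}$, which is all we need.

Choose an $\omega$-compatible almost complex structure $J$ on $\hV$ as
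follows.
\begin{itemize}
\item[(J1)] Outside $\Int X$, it equals $\rmi\oplus j$ on $B\times P$ and
$J_0$ elsewhere.
\item[(J2)] In case (R), on $(-\infty,a_0]\times M$ it is translation
invariant, preserves~$\xi$, and sends $\partial_a$ to the Reeb vector field
of~$\alpha$.
\item[(J3)] On the remaining part of $\Int X$ it is generic, in the sense
of Section~\ref{subsection:trans}.
\end{itemize}

\section{The moduli spaces of holomorphic spheres}
\subsection{Definition of the moduli spaces}
The hypersurface $H$ is holomorphic and contains no non-constant holomorphic
sphere. By Lemma~\ref{lem:area}, every non-constant holomorphic sphere in
$\hV$ meets~$H$, and all intersections count positively. Consider the
$(n-2)$-discs
\[ Z_i=\{p_i\}\times\{|y|\leq d+2\}\times\{\infty\}\subset H,
\qquad i=0,1.\]
A holomorphic sphere $u$ is called {\bf admissible} if it satisfies one of
these conditions:
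\begin{itemize}
\item[(M1)] $u\cdot H=1$, and $u$ meets $Z_0$ or~$Z_1$;
\item[(M2)] $u\cdot H=2$, and $u$ meets both $Z_0$ and~$Z_1$.
\end{itemize}
An admissible sphere is simple, has area at most~$2\pi$, and meets $H$
transversely in just one or two points, respectively. The spheres
$\{w\}\times P$ are called {\bf standard}; they have first Chern number~$2$.

For $k\in\Z$, let $\MM_i^k$ be the space of unparametrised spheres of type
(M1) that meet $Z_i$ and have first Chern number $2+k$. Let $\NN$ be the
space of unparametrised spheres of type (M2) with first Chern number~$4$.

\subsection{Properties of the holomorphic spheres}
Write $\Omega\subset\hV$ for the open subset
$(B\times P)\cap\{|(y,z)|>2\delta\}$.

\begin{lem}
\label{lem:diam}
Let $u$ be admissible, and let $G\subset S^2$ be a connected set that is
mapped into $B\times P$ and whose image contains a point
$(w_0,\infty)\in H$. Suppose that $u(G)\subset\Omega$, or that $u$ does not
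meet $\Int X$. Then $|w-w_0|<d$ on~$u(G)$.
\end{lem}

\begin{proof}
Otherwise $u(G)$ contains a point with $|w-w_0|=2\delta m$ for each integer
$m$ with $0\leq m\leq 2\pi/\hbar+1$. The open $\delta$-balls about these
points are disjoint and lie in $B\times P$. Under either hypothesis, the part
of $u$ in such a ball is a proper $(\rmi\oplus j)$-holomorphic curve, so its
area is at least~$\hbar$. The total area would then exceed~$2\pi$.
\end{proof}

\begin{prop}
\label{prop:shape}
An admissible sphere $u$ has the following properties.
\begin{itemize}
\item[(i)] If $u$ does not meet $\Int X$, or if it meets $H$ in a point with
$|y|\geq d+1$, then $u$ is standard.
\item[(ii)] For each point $(w_0,\infty)$ in which $u$ meets~$H$, there is a
closed disc in $S^2$ that is mapped diffeomorphically onto the graph of a
holomorphic map
\[ h\co P_{3\delta}\longrightarrow\{|w-w_0|<d\}.\]
\end{itemize}
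Call these discs the {\bf caps} of~$u$, and the closure of their complement
the {\bf body}.
\begin{itemize}
\item[(iii)] The image of the body is disjoint from $H$ and from the closed
$1/8$-neighbourhood of~$T$.
\item[(iv)] For $n\geq 4$, every point in the image of the body outside $X$
has distance less than $1/4$ from $K$ or from the image of the boundary of
the body.
\end{itemize}
\end{prop}

\begin{proof}
(i) Let $G$ be the component of $u^{-1}(B\times P)$ in the first case, and of
$u^{-1}(\Omega)$ in the second, that contains the given intersection
with~$H$. By Lemma~\ref{lem:diam}, the open set $G$ is also closed. So $w$ is
a holomorphic function on all of~$S^2$, and hence constant.

(ii) Let $G$ be the component of $u^{-1}(B\times\Int P_{2\delta})$ containing
the intersection point. By Lemma~\ref{lem:diam}, the holomorphic map
$z\circ u\co G\rightarrow\Int P_{2\delta}$ is proper, and $G$ contains no
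other intersection with~$H$. Thus $\infty$ has a single, simple preimage, and
the map is biholomorphic. Restrict its inverse to~$P_{3\delta}$.

(iii) The caps are disjoint, so the body is connected. Each cap has area at
least $\pi-9\pi\delta^2$. By Lemma~\ref{lem:area} and~\eqref{eqn:delta}, the
body has area at most $18\pi\delta^2<\kappa/64$. Its boundary lies in
$\{|z|=3\delta\}$. If (iii) were false, the body would pass through a point
at distance exactly $1/8$ from~$T$. The open $1/8$-ball about this point lies
in $(Q\setminus T)\cap\{|z|>1/4\}$. It is therefore disjoint from $W_0$ and
from the boundary of the body, and $J=J_0$ on it. The body would have area at
least $\kappa/64$ in this ball, a contradiction.

(iv) Otherwise the body passes through a point of $C$ at distance exactly
$1/4$ from the union of the two sets. This point lies in $N\setminus E$. The
$1/8$-ball about it misses the boundary of the body, it misses $W_0$ because
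$W_0$ lies in the $\delta$-neighbourhood of~$K$, and it misses $T$ by~(iii).
This gives the same contradiction.
\end{proof}

\subsection{Compactness}

\begin{prop}
\label{prop:compact}
All admissible spheres lie in a fixed compact subset of~$\hV$. The spaces
$\MM_i^k$ are compact, and only finitely many are non-empty. Every sequence
in $\NN$ has a subsequence that converges in $\NN$ or Gromov-converges to a
nodal curve with two components $u_0\in\MM_0^k$ and $u_1\in\MM_1^{-k}$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:shape} (ii) and~(iii), admissible spheres stay away
from the set that was removed from~$V$. The maximum principle bounds them at
the positive end. It remains to consider the negative end in case~(R).

The part of an admissible sphere in $\{a\leq a_0\}$ has area at most~$2\pi$.
By Stokes's theorem, the integral of $\alpha$ over any regular level of $a$
in this part, and hence its Hofer energy, is at most $2\pi\rme^{-a_0}$.
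Suppose $\inf a\rightarrow-\infty$ along a sequence of admissible spheres.
By the compactness theorem of~\cite{behwz03}, a subsequence converges to a
building that is broken along at least one periodic Reeb orbit~$\gamma$, of
period at most $2\pi\rme^{-a_0}$. This orbit is the limit of the projections
to $M$ of loops on the spheres. These loops are contractible in~$\hV$, hence
in $V$ by Lemma~\ref{lem:area}, and hence in~$X$. So $\gamma$ is contractible
in~$M$, contrary to the choice of~$\alpha$.

Now Gromov's compactness theorem applies. Every non-constant component of a
limit has positive intersection number with~$H$. So there is no bubbling for
spheres of type~(M1). A limit of spheres of type (M2) still meets $Z_0$
and~$Z_1$. If it is not smooth, it has two components, each of type~(M1), one
through each disc. Their Chern numbers add up to~$4$ for a limit of spheres
in~$\NN$.
\end{proof}

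\subsection{Transversality}
\label{subsection:trans}
Standard spheres are regular, and their evaluation map is a submersion. By
Proposition~\ref{prop:shape}~(i), every other admissible sphere has
injective points in the region where $J$ may be perturbed. At such a sphere
the universal moduli space is smooth, and evaluation at finitely many
distinct points is a submersion, see \cite[Sections 3.2 and~3.4]{mcsa12}. It
does not matter where these points are mapped: an element of the cokernel of
the constrained linearised operator solves the adjoint equation away from the
marked points and vanishes on an open set, so it is zero by unique
continuation.

For generic $J$ we therefore have the following.
\begin{itemize}
\item[(T1)] $\MM_i^k$ is a compact oriented manifold of dimension $n-2+2k$.
The point of intersection with $H$ defines a map
$y\co\MM_i^k\rightarrow\{|y|\leq d+2\}$. By
Proposition~\ref{prop:shape}~(i), the manifold is closed for $k\neq 0$,
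while for $k=0$ the map $y$ is a diffeomorphism over $\{|y|\geq d+1\}$. In
particular, $\partial\MM_i^0=S^{n-3}$.
\item[(T2)] $\NN$ is an oriented surface. It has no boundary, again by
Proposition~\ref{prop:shape}~(i).
\item[(T3)] For each~$k$, the evaluation maps on the sphere bundles over
$\MM_0^k$ and $\MM_1^{-k}$, whose total spaces have dimensions $n\pm 2k$, are
transverse to each other.
\end{itemize}
For (T3), notice that two intersecting spheres $u_0,u_1$ have distinct
images and cannot both be standard.

\section{Proof of Theorem~\ref{thm:belt}}
\label{section:belt}
For $u\in\MM_i^k$, the preimage of $B\times P_{1/2}$ is a disc inside the
cap, by Proposition~\ref{prop:shape}. The closure of its complement is a disc
mapped into~$V$, whose boundary is parametrised by the coordinate~$z$. These
discs form a bundle over $\MM_i^k$ with trivialised boundary. By the Alexander
trick we may identify it with $\MM_i^k\times\D$, where $\D$ is the unit disc.

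The boundary circle belonging to $u$ is the graph of $h$ over
$\{|z|=1/2\}$. We add a collar on which $h$ is deformed linearly to the
constant $h(\infty)=(p_i,y(u))$. This takes place in
\begin{equation}
\label{eqn:collar}
B\times\{|z|=1/2\}\cap\{|p-p_i|<d\}\subset T.
\end{equation}
The evaluation map then becomes a continuous map
\[ F_i^k\co\MM_i^k\times\D\longrightarrow V\quad\text{with}\quad
F_i^k(u,\rme^{\rmi\theta})=\bigl(p_i,y(u),\rme^{\rmi\theta}/2\bigr),\]
which sends the disc of a standard sphere onto the flat disc. So $F_i^k$ maps
$\partial(\MM_i^k\times\D)$ into~$\sigma_i$. For $k=0$ this boundary map has
degree~$\pm 1$, since a point of $\sigma_i$ with $|y|=d+2$ and $z=0$ has a
neighbourhood that is covered exactly once.

Write $\MM=\MM_0^0$ and $F=F_0^0$. A class in
$\Omega^{\mathrm{SO}}_{n-1}(S^{n-1})=\Omega^{\mathrm{SO}}_{n-1}\oplus\Z$ is
determined by the bordism class of its domain and its degree. So
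$F|_{\partial(\MM\times\D)}$ is bordant in $\sigma_0$ to the identity, up to
sign, and $\sigma_0$ is null-bordant in~$V$. By
Proposition~\ref{prop:embed}~(ii), the same holds for~$\Sb$. Since
$X\rightarrow V$ is a homotopy equivalence, this proves (i) in case (F) and
(ii) in case~(R).

For $n=3$, the two boundary points of $\MM$ lie on one component, an
interval~$I$. The restriction of $F$ to the ball $I\times\D$ shows that
$\sigma_0$ is null-homotopic.

For $n=4$ we simplify the moduli space, as is done for subcritical surgeries
in~\cite{gnw16}. Let $\EE$ be the space of pairs $(y,f)$, where $|y|\leq d+2$
and $f\co\D\rightarrow V$ satisfies
$f(\rme^{\rmi\theta})=(p_0,y,\rme^{\rmi\theta}/2)$. It is homotopy equivalent
to the double loop space of~$V$, so its fundamental groups are abelian. We may
read $F$ as a map from the oriented surface $\MM$ to~$\EE$. The boundary
circle is null-homologous in~$\EE$, and hence contractible. Replacing $\MM$ by
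a disc, we obtain a map from a $4$-ball to $V$ whose boundary covers
$\sigma_0$ with degree~$\pm 1$.\qed

\section{Proof of Theorem~\ref{thm:main}}
Suppose that $\xi$ admits a contact form without contractible periodic Reeb
orbits, so that we are in case~(R). We have to show that $\Lambda$ is
primitive.

\subsection{A homological criterion}
\label{subsection:criterion}
The group $H_n(W,E)\cong\Z$ is generated by the core, and intersection with a
cocore gives the isomorphism. It suffices to find a class $x\in H_n(W)$ with
$x\cdot L=\pm 1$ that maps to zero in $H_n(W,E)$. For then $x$ comes from
$H_n(M')$, and $x\cdot L$ is, up to sign, its intersection number
with~$\Lambda$.

By Theorem~\ref{thm:belt}, the belt sphere bounds a chain in~$M$. Together with
the cocore, this chain defines a class $x$ with $x\cdot L=\pm 1$. If $x$ maps
to $m$ times the core in $H_n(W,E)$, then $x\cdot x=\pm m$. For odd $n$ the
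intersection form is skew-symmetric, so $m=0$ and we are done.

From now on we assume $n\geq 4$.

\subsection{The cycles}
Use Proposition~\ref{prop:embed}~(iii) to identify $V$ with
$W\setminus(E'\cup L_0)$. This moves no point outside~$Y$, and it sends
$X\cup(C\cap Y)$ into~$Y$. By Proposition~\ref{prop:shape} (ii) and~(iv), the
image of $F_i^k$ then lies in the union of the open $1/4$-neighbourhood of $K$
and the set $Q\cap\{|p-p_i|<d+1\}$. In particular, it lies in
\[ N^{\circ}=N\setminus(E'\cup L_0)\cong(-\infty,0]\times\partial N.\]
Let $D_i$ be the fibre of $N$ over~$p_i$. It is a cocore of the handle, and we
choose the product structure such that $D_i\cap N^{\circ}$ corresponds to
$(-\infty,0]\times\partial D_i$. Let $A_i\subset D_i$ be the closed annulus
between $\sigma_i$ and~$\partial D_i$. Its points have distance at least
$1/2$ from $K$ and satisfy $p=p_i$. Hence $A_0$ is disjoint from $A_1$ and
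from the images of all~$F_1^k$, and likewise with the indices interchanged.

It follows that the intersection numbers $F_0^k\cdot F_1^{-k}$ are defined.
They count, with signs, the nodal curves of
Proposition~\ref{prop:compact}. Indeed, by Proposition~\ref{prop:shape} (ii)
and~(iii), the part of a sphere in $B\times P_{1/2}$ that we discarded, and
the collar in \eqref{eqn:collar} that we added, are disjoint from all spheres
and collars of the other family.

\begin{lem}
\label{lem:other}
For $k\neq 0$ we have $F_0^k\cdot F_1^{-k}=0$.
\end{lem}

\begin{proof}
If $\MM_i^{\pm k}$ is non-empty, the boundary of the chain $F_i^{\pm k}$ is a
cycle in $\sigma_i$ of positive dimension different from $n-1$. So it bounds a
chain in~$\sigma_i$. Subtracting these chains turns $F_0^k$ and $F_1^{-k}$
into cycles without changing their intersection number. Two cycles in
$(-\infty,0]\times\partial N$ can be made disjoint by a translation.
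\end{proof}

\subsection{Spheres of twice the area}
The next lemma is an instance of the argument that proves the splitting axiom
for Gromov--Witten invariants, see \cite[Chapter~10]{mcsa12}.

\begin{lem}
\label{lem:zero}
We have $F_0^0\cdot F_1^0=0$.
\end{lem}

\begin{proof}
Choose a point $q\neq\infty$ in the interior of $P_{1/2}$ and set
$H'=B\times\{q\}$. By Proposition~\ref{prop:shape}, each cap of an admissible
sphere meets each of $H$ and $H'$ once and transversely, and the body meets
neither. So a sphere in $\NN$ carries four distinct labelled points, two in
the cap through $Z_0$ and two in the cap through~$Z_1$. Their cross ratio
defines a smooth map
\[ \chi\co\NN\longrightarrow\C\mathrm{P}^1\setminus\{0,1,\infty\}.\]
We normalise it such that $0$ corresponds to the nodal domain in which the
two pairs lie on different components.

Suppose a sequence in $\NN$ converges to a nodal curve $(u_0,u_1)$. The node
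does not lie on $H\cup H'$, and the two pairs of marked points converge to the
intersections of $H\cup H'$ with $u_0$ and~$u_1$, respectively. Therefore
$\chi\rightarrow 0$ along the sequence. By Proposition~\ref{prop:compact}, the
map $\chi$ is proper and its image misses a neighbourhood of~$\infty$. As a
proper map from an oriented surface to a connected one, it has a degree, and
this degree is zero.

On the other hand, by (T1) and (T3) there are finitely many nodal curves, and
they are regular. By the gluing theorem
\cite[Theorem~10.1.2]{mcsa12}, each of them gives rise, for a sufficiently
large gluing parameter, to exactly one nearby sphere in $\NN$ with the
corresponding small value of~$\chi$. This sphere is a regular point
of~$\chi$, and its sign is that of the intersection point, up to a factor
depending only on $n$ and~$k$. By Proposition~\ref{prop:compact} there are no
other spheres with this cross ratio. All curves lie in a compact subset
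of~$\hV$, so the non-compactness of $\hV$ plays no role here. We conclude that
\[ 0=\deg\chi=\sum_k\pm\,F_0^k\cdot F_1^{-k}.\]
Now apply Lemma~\ref{lem:other}.
\end{proof}

\subsection{End of the proof}
Since the boundary of $F_i^0$ covers $\sigma_i$ with degree~$\pm 1$, we can add
a chain in $A_i$ to $F_i^0$ to obtain an $n$-chain $b_i$ in $N^{\circ}$ with
boundary $\partial D_i$, suitably oriented. No intersections are created, so
$b_0\cdot b_1=0$ by Lemma~\ref{lem:zero}.

The intersection number of two such chains depends only on their boundaries,
because a cycle in $N^{\circ}$ can be translated away from any compact set.
Let $S_i$ be the projection of $b_i$ to~$\partial N$. We replace $b_0$ and
$b_1$ by
\[ \bigl([-1,0]\times\partial D_0\bigr)\cup\bigl(\{-1\}\times S_0\bigr)
\quad\text{and}\quad
\bigl([-2,0]\times\partial D_1\bigr)\cup\bigl(\{-2\}\times S_1\bigr).\]
These chains meet only where $\{-1\}\times S_0$ meets~$D_1$. Thus
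$\bigl(\{-1\}\times S_0\bigr)\cdot D_1=0$.

Let $x$ be the cycle formed by $\{-1\}\times S_0$ and the subdisc of $D_0$
bounded by $\{-1\}\times\partial D_0$. It meets $L_0$ transversely in one
point, so $x\cdot L=\pm 1$. Its intersection number with the cocore $D_1$
vanishes, so it maps to zero in $H_n(N,E)\cong H_n(W,E)$. By
Section~\ref{subsection:criterion}, the sphere $\Lambda$ is primitive. This
proves Theorem~\ref{thm:main}.\qed

\begin{thebibliography}{99}

\bibitem{bee12}
\textsc{F. Bourgeois, T. Ekholm and Ya. Eliashberg},
Effect of Legendrian surgery,
\textit{Geom. Topol.} \textbf{16} (2012), 301--389.

\bibitem{behwz03}
\textsc{F. Bourgeois, Ya. Eliashberg, H. Hofer, K. Wysocki and E. Zehnder},
Compactness results in symplectic field theory,
\textit{Geom. Topol.} \textbf{7} (2003), 799--888.

\bibitem{bgmz22}
\textsc{J. Bowden, F. Gironella, A. Moreno and Z. Zhou},
Tight contact structures without symplectic fillings are everywhere,
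arXiv:2211.03680.

\bibitem{camu19}
\textsc{R. Casals and E. Murphy},
Legendrian fronts for affine varieties,
\textit{Duke Math. J.} \textbf{168} (2019), 225--323.

\bibitem{chme18}
\textsc{A. Christian and M. Menke},
A JSJ-type decomposition theorem for symplectic fillings,
arXiv:1807.03420.

\bibitem{ciel12}
\textsc{K. Cieliebak and Ya. Eliashberg},
\textit{From Stein to Weinstein and Back},
Amer. Math. Soc. Colloq. Publ. \textbf{59},
American Mathematical Society, Providence, RI (2012).

\bibitem{elmu13}
\textsc{Ya. Eliashberg and E. Murphy},
Lagrangian caps,
\textit{Geom. Funct. Anal.} \textbf{23} (2013), 1483--1514.

\bibitem{geze16}
\textsc{H. Geiges and K. Zehmisch},
The Weinstein conjecture for connected sums,
\textit{Int. Math. Res. Not. IMRN} (2016), 325--342.

\bibitem{gnw16}
\textsc{P. Ghiggini, K. Niederkr\"uger and C. Wendl},
Subcritical contact surgeries and the topology of symplectic fillings,
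\textit{J. \'Ec. polytech. Math.} \textbf{3} (2016), 163--208.

\bibitem{hofe93}
\textsc{H. Hofer},
Pseudoholomorphic curves in symplectizations with applications to the
Weinstein conjecture in dimension three,
\textit{Invent. Math.} \textbf{114} (1993), 515--563.

\bibitem{laza20}
\textsc{O. Lazarev},
Contact manifolds with flexible fillings,
\textit{Geom. Funct. Anal.} \textbf{30} (2020), 188--254.

\bibitem{mcdu91}
\textsc{D. McDuff},
Symplectic manifolds with contact type boundaries,
\textit{Invent. Math.} \textbf{103} (1991), 651--671.

\bibitem{mcsa12}
\textsc{D. McDuff and D. Salamon},
\textit{$J$-holomorphic Curves and Symplectic Topology}, 2nd edition,
Amer. Math. Soc. Colloq. Publ. \textbf{52},
American Mathematical Society, Providence, RI (2012).

\bibitem{murp12}
\textsc{E. Murphy},
Loose Legendrian embeddings in high dimensional contact manifolds,
arXiv:1201.2245.

\bibitem{oavi12}
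\textsc{A. Oancea and C. Viterbo},
On the topology of fillings of contact manifolds and applications,
\textit{Comment. Math. Helv.} \textbf{87} (2012), 41--69.

\bibitem{siko94}
\textsc{J.-C. Sikorav},
Some properties of holomorphic curves in almost complex manifolds,
in: \textit{Holomorphic Curves in Symplectic Geometry},
Progr. Math. \textbf{117}, Birkh\"auser, Basel (1994), 165--189.

\bibitem{taub07}
\textsc{C. H. Taubes},
The Seiberg--Witten equations and the Weinstein conjecture,
\textit{Geom. Topol.} \textbf{11} (2007), 2117--2202.

\bibitem{zhou20}
\textsc{Z. Zhou},
Vanishing of symplectic homology and obstruction to flexible fillability,
arXiv:1710.02936.

\bibitem{zhou26}
\textsc{Z. Zhou},
Algebraic planar torsion in contact manifolds,
arXiv:2603.06031.

\end{thebibliography}

\end{document}
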